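\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\usepackage[margin=1.1in]{geometry}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Pro}{{\sf P}}
\newcommand{\Exp}{{\sf E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\triangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Asymptotically optimal sequential multiple testing with arbitrary prior information and any number of streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Independent data streams are observed sequentially, and the subset of streams that contain signal is known to belong to a given class. This subset must be identified with both familywise error probabilities below prescribed levels. The existing optimality theory for this problem fixes the number of streams and the class, and lets the levels vanish. We determine the minimax expected sample size to first order, uniformly in the number of streams, the class, and the rates at which the levels vanish. Nothing is assumed about the class, and the i.i.d.\ observations need only satisfy a variance condition. The answer is the smallest sample size at which a deterministic union bound, truncated by means of Kraft's inequality, meets the levels. It is attained by a matrix sequential probability ratio test with tilted likelihood ratios. For classes with enough symmetry, we show that it is also attained by a gap rule with random thresholds. This rule needs only linear optimization, and runs in polynomial time for classes as large as that of all perfect matchings. Explicit formulas are derived for matchings and cliques.
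\end{abstract}

\section{Introduction}

In multiple testing, $K$ binary testing problems are solved at once and errors are counted over the whole family. When the data arrive over time, as in multichannel detection or in trials with several endpoints, the sample size can be chosen adaptively. It is then possible to keep the probability of any false positive below a level $\alpha$ and that of any false negative below a level $\beta$ \citep{DB,BS}. Two questions arise: how many observations are needed, and how many are saved when the set of signals is known to belong to a class $\cP$?

Song and Fellouris \citep{SF} answered both questions when $\cP$ specifies the number of signals, exactly or through bounds. They proved that their gap and gap-intersection rules are first-order optimal as $\alpha,\beta\to0$. They also stressed that a useful procedure cannot enumerate the exponentially many members of $\cP$. Their theory has since been extended to generalized error rates \citep{SF19}, false discovery rates \citep{HB} and dependent streams \citep{CF}. Recently, Liu and Song \citep{LS} established second-order optimality, and Xing \citep{Xing} obtained first-order optimality for an arbitrary class and several hypotheses per stream.

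In these optimality results $K$ and $\cP$ are held fixed. Only the closest alternative then matters, and the whole effect of multiplicity is absorbed in the remainder term. This is a serious restriction, because $\log K$ is often comparable to $|\log\alpha|$, and $\log|\cP|$ can be far larger. Suppose, for instance, that the streams are the edges of a complete bipartite graph with $N$ vertices on each side, and that the signals form a perfect matching. The universal thresholds of \citep{Xing} contain the logarithm of the number of alternatives, and lead to at least of the order of $N\log N$ observations. We will see that the optimum is of order $\log N+|\log(\alpha\wedge\beta)|$. Sequential tests with many streams were studied by Malloy and Nowak \citep{MN}, but for unstructured sparse signals and with a separate sample size in each stream.

A related literature studies the recovery of a planted structure from a sample of fixed size. Sharp thresholds are known for particular structures, such as Hamiltonian cycles \citep{BDTWX}. General results for planted subgraphs appear in \citep{MNSSZ,LPRZ,HL,Hul}, and the first two of these connect recovery with the expectation thresholds of probabilistic combinatorics. These works use a fixed prior distribution on the signal, and they do not address optimal stopping under prescribed error levels. To our knowledge, no sharp characterization of the sequential sample size has been available for a general class with many streams.

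This paper makes two contributions. First, we solve the minimax problem to first order for every class. Let $V$ be the smallest worst-case expected sample size among tests with the prescribed error control. We define a number $t^*$ through a deterministic condition that involves only the class, the levels, and one cumulant generating function per stream. We prove that, for every $\eps\in(0,1)$,
\begin{equation}\label{intro}
\frac{1-\alpha-\beta}{1+\eps}\;t^*-C\;\le\; V\;\le\; t^*+2,
\end{equation}
where $C$ does not depend on $K$, $\cP$, $\alpha$ or $\beta$. The upper bound is a union bound over competing subsets, restricted to data that are locally typical. The main point is the lower bound, which says that this union bound is always sharp. Second, we give a gap rule with random thresholds that controls both error probabilities and uses the class only through linear optimization. It is asymptotically minimax whenever the symmetries of the problem act transitively on $\cP$, and more generally when there are few orbits near each member of $\cP$. This covers matchings, as well as both setups of \citep{SF}.

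Several ingredients are adapted from earlier work. Our first procedure is a variant of Armitage's matrix test \citep{Arm}. Truncated union bounds go back to Gallager \citep{Gal}, and their use with repeat requests to Forney \citep{For}. The exponential bound for convex sets is in the spirit of \citep{Csi}. The duality between fractional covers and spread measures is due to Talagrand \citep{Tal}; it is central to \citep{FKNP} and was used for inference in \citep{LPRZ}. Strengthening a second moment bound by concentration is an idea of Frieze \citep{Fri}. Finally, bounding a partition function by a randomly perturbed maximum is due to \citep{BaSa,HJ}, and Lemma~\ref{perturb} is a variant of the bounds in \citep{Bal}.

Section~\ref{formulation} states the problem. Section~\ref{procedures} defines the two procedures and proves their error control. Section~\ref{theory} contains the lower bound and the optimality theorems. Section~\ref{examples} evaluates the optimal sample size in two examples, and Section~\ref{conclusions} discusses what remains open. Two auxiliary lemmas are proved in the Appendix.

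\section{Problem formulation}\label{formulation}

We observe independent streams $\{X^k_n:n\ge1\}$, $k\in[K]=\{1,\dots,K\}$. The observations in stream $k$ are i.i.d., with density either $f_0^k$ (noise) or $f_1^k$ (signal), and these two densities are mutually absolutely continuous. We write $\Pro_B$ and $\Exp_B$ for probability and expectation when the set of signals is $B\subset[K]$. The prior information is an arbitrary class $\cP$ of at least two subsets of $[K]$.

Let $\cF_n$ be generated by the first $n$ observations of all streams, together with any independent randomization used up to time $n$. A sequential test $(T,d)$ consists of a stopping time $T\ge1$ and an $\cF_T$-measurable subset $d\subset[K]$, the declared set of signals. For levels $\alpha,\beta>0$ with $\alpha+\beta\le1/2$, we consider
\[
\Delta_{\alpha,\beta}(\cP)=\bigl\{(T,d):\ \Pro_A(d\setminus A\ne\emptyset)\le\alpha\ \text{ and }\ \Pro_A(A\setminus d\ne\emptyset)\le\beta\ \text{ for all }A\in\cP\bigr\}.
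\]

When $K$ is large, there need not be a test that is optimal under every configuration. With a single signal, for example, a test can be tuned to confirm one chosen stream after $O(|\log(\alpha\wedge\beta)|)$ observations, but every test needs of the order of $\log K$ observations for some stream. Our main object is therefore the minimax expected sample size
\[
V=\inf_{(T,d)\in\Delta_{\alpha,\beta}(\cP)}\ \max_{B\in\cP}\ \Exp_B[T].
\]
We also obtain results on the whole vector $(\Exp_B[T])_{B\in\cP}$.

\subsection{Assumptions and notations}

Let $\lambda^k(n)=\sum_{i\le n}\log(f_1^k/f_0^k)(X_i^k)$. Set $\xi_B^k(n)=\lambda^k(n)$ for $k\notin B$ and $\xi^k_B(n)=-\lambda^k(n)$ for $k\in B$. The log-likelihood ratio of $\Pro_A$ to $\Pro_B$ at time $n$ is
\[
\lambda^{A,B}(n)=\sum_{k\in A\sd B}\xi_B^k(n).
\]
For $s\in[0,1]$ let $\psi_B^k(s)=\log\Exp_B[\exp\{s\,\xi_B^k(1)\}]$, so that $\psi_B^k(0)=\psi_B^k(1)=0$. Tilting the law of $X_1^k$ under $\Pro_B$ by $\exp\{s\,\xi_B^k(1)\}$ gives a law that moves from the hypothesis asserted by $B$, at $s=0$, to the opposite one, at $s=1$. Under the tilted law, $\xi^k_B(1)$ has mean $(\psi_B^k)'(s)$ and variance $(\psi_B^k)''(s)$. Our only distributional assumption is that these variances satisfy, for some $v\ge1$,
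\begin{equation}\label{var}
1/v\le(\psi_B^k)''(s)\le v\qquad\text{for all }k\in[K],\ s\in[0,1].
\end{equation}
This condition does not depend on $B$. It holds for any pair of distinct densities whose log-likelihood ratio has a finite second moment under both, because the tilted densities are dominated by a multiple of $f^k_0+f^k_1$ and the variance is then continuous and positive. Hence it holds, with $v$ independent of $K$, when the streams use finitely many such pairs.

Dropping the indices, the Kullback--Leibler divergences of the tilted law from its two endpoints are
\begin{equation}\label{IJ}
I(s)=s\psi'(s)-\psi(s)=\int_0^s u\,\psi''(u)\,du,\qquad J(s)=I(s)-\psi'(s)=\int_s^1(1-u)\,\psi''(u)\,du .
\end{equation}
For a set $S$, a vector $s\in[0,1]^S$ and $R\subset S$, we put
\[
I_B(s,R)=\sum_{k\in R}I_B^k(s_k),\qquad J_B(s)=\sum_{k\in S}J_B^k(s_k).
\]
We write $D(A,B)=\Exp_A[\lambda^{A,B}(1)]=\sum_{k\in A\sd B}I_B^k(1)$. By \eqref{var} and \eqref{IJ},
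\begin{equation}\label{basic}
|\psi'|\le \frac v2,\qquad \frac{|A\sd B|}{2v}\le D(A,B)\le\frac{v\,|A\sd B|}{2}.
\end{equation}

For distinct $A,B\in\cP$, let $\gamma_{A,B}$ equal $\alpha$ if $A\subset B$, $\beta$ if $B\subset A$, and $\alpha\wedge\beta$ otherwise. A test with values in $\cP$ belongs to $\Delta_{\alpha,\beta}(\cP)$ if
\begin{equation}\label{weighted}
\sum_{B\ne A}\frac{\Pro_A(d=B)}{\gamma_{A,B}}\le1\qquad\text{for every }A\in\cP .
\end{equation}
Conversely, every test in $\Delta_{\alpha,\beta}(\cP)$ satisfies \eqref{weighted} with $2$ on the right-hand side. Sums over $A$ or $B$ always range over $\cP$.

A \emph{symmetry group} is any group of permutations of $[K]$ that preserve $\cP$ and map each stream to one with the same pair of densities. Asymptotic statements refer to any sequence of problems with a common $v$ along which $\alpha+\beta\to0$ and $V\to\infty$. Both $K$ and $\cP$ may vary freely along the sequence. A test is \emph{asymptotically minimax} if it belongs to $\Delta_{\alpha,\beta}(\cP)$ and $\max_B\Exp_B[T]\sim V$.

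\section{Proposed sequential multiple testing procedures}\label{procedures}

\subsection{An arbitrary class}

For an integer $t\ge1$, a \emph{$t$-code} is a function $h$ from the nonempty subsets of $[K]$ to $(0,\infty]$ that satisfies the Kraft-type inequality
\begin{equation}\label{kraft}
\sum_{R\neq\emptyset}(8t^2)^{|R|}\,e^{-h(R)}\le1 .
\end{equation}
The factor $(8t^2)^{|R|}$ serves only to absorb polynomial terms. Given an integer $t_B$ and a $t_B$-code $h_B$ for each $B\in\cP$, define for $A\ne B$
\begin{equation}\label{Lambda}
\Lambda_{B,A}=\min\Bigl\{t_B\,J_B(s):\ s\in[0,1]^{A\sd B},\ \ t_B\,I_B(s,R)\le h_B(R)\ \text{ for all }\emptyset\ne R\subset A\sd B\Bigr\}.
\end{equation}

These quantities have a simple meaning. Under $\Pro_B$, the streams in $R$ look tilted by $s$ at time $t_B$ with probability about $\exp\{-t_BI_B(s,R)\}$. The code divides a unit budget among the sets $R$, and the constraints in \eqref{Lambda} describe the patterns that remain plausible under $\Pro_B$. Then $\Lambda_{B,A}$ is the large deviation cost of producing such a pattern under $\Pro_A$.

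We call a profile $(t_B)_{B\in\cP}$ \emph{certifiable} if there are $t_B$-codes $h_B$ such that
\begin{equation}\label{cert}
\sum_{B\ne A}\frac{e^{-\Lambda_{B,A}}}{\gamma_{A,B}}\le1\qquad\text{for every }A\in\cP .
\end{equation}
We define $t^*$ as \emph{the smallest integer $t$ for which the constant profile $t_B\equiv t$ is certifiable}. It is finite, since the code $h(R)=|R|\log(16Kt^2)$ gives $\Lambda_{B,A}\to\infty$ as $t\to\infty$.

Fix a certifiable profile and its codes. With $s^*$ a minimizer in \eqref{Lambda}, set
\[
Z^{B,A}(n)=\sum_{k\in A\sd B}\Bigl[(s_k^*-1)\,\xi_B^k(n)-n\,\psi_B^k(s^*_k)\Bigr].
\]
This is the log-likelihood ratio of the tilted laws against $\Pro_A$. The \emph{tilted rule} $(T_Z,d_Z)$ stops at the first $n$ for which some $B\in\cP$ satisfies
\[
Z^{B,A}(n)\ge\Lambda_{B,A}\qquad\text{for all }A\ne B,
\]
and declares such a $B$.

To analyze this rule, let $\hat I_B^k(y)=\max_{s\in[0,1]}\{sy-\psi_B^k(s)\}$ and consider the event
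\[
\Gamma_B(n)=\Bigl\{t_B\sum_{k\in R}\hat I_B^k\bigl(\xi_B^k(n)/n\bigr)\le h_B(R)\ \text{ for all }R\ne\emptyset\Bigr\}.
\]

\begin{lemma}\label{typical}
Fix $B$ and write $t=t_B$.
\begin{enumerate}
\item[(i)] On $\Gamma_B(n)$ we have $Z^{B,A}(n)\ge(n/t)\Lambda_{B,A}$ for every $A\ne B$.
\item[(ii)] $\sum_{l\ge1}\Pro_B\bigl(\Gamma_B(t+l)^c\bigr)\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We drop the index $B$ and put $S=A\sd B$. The maximizer $s_k(y)$ in the definition of $\hat I^k(y)$ is unique and continuous in $y$. Thus $\hat I^k$ and $\hat J^k(y):=\hat I^k(y)-y$ are convex and differentiable, and $(\hat J^k)'(y)=s_k(y)-1$. Moreover,
\[
\hat I^k(y)\ge I^k(s_k(y)),\qquad \hat J^k(y)\ge J^k(s_k(y)),
\]
with equality when $y$ is in the range of $(\psi^k)'$. It follows that $\sum_{k\in S}\hat J^k(y_k)$ is minimized over the convex set
\[
\mathcal Y=\Bigl\{y\in\mathbb R^S:\ t\sum_{k\in R}\hat I^k(y_k)\le h(R)\text{ for all }\emptyset\ne R\subset S\Bigr\}
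\]
at the point $y_k^*=(\psi^k)'(s_k^*)$. The first-order condition gives $\sum_k(s_k^*-1)(y_k-y_k^*)\ge0$ for all $y\in\mathcal Y$. On $\Gamma_B(n)$ we may take $y_k=\xi^k(n)/n$, and we obtain
\[
Z^{B,A}(n)/n\ \ge\ \sum_{k\in S}\bigl[(s_k^*-1)y_k^*-\psi^k(s_k^*)\bigr]=J(s^*)=\Lambda_{B,A}/t .
\]

(ii) Let $n=t+l$ and $U_k=n\hat I^k(\xi^k(n)/n)$. The function $\hat I^k$ is continuous and nondecreasing, so Chernoff's bound gives $\Pro_B(U_k\ge x)\le e^{-x}$ for $x>0$. With $p=1-l/(2n)$ we therefore have $\Exp_B[e^{pU_k}]\le 2n/l\le4t$. Since the streams are independent and $pn/t=1+l/(2t)$,
\[
\Pro_B\Bigl(\sum_{k\in R}U_k>\frac nt\,h(R)\Bigr)\le(4t)^{|R|}\,e^{-h(R)}\,e^{-lh(R)/(2t)} .
\]
By \eqref{kraft}, $h(R)\ge\log8$, and the sum of the right-hand side over $R$ is at most $(2t)^{-1}8^{-l/(2t)}$. The sum of this bound over $l\ge1$ is at most $1/\log8$.
\end{proof}

\begin{theorem}\label{upper}
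For every certifiable profile, $(T_Z,d_Z)\in\Delta_{\alpha,\beta}(\cP)$ and $\Exp_B[T_Z]\le t_B+2$ for all $B\in\cP$.
\end{theorem}

\begin{proof}
The process $\exp\{Z^{B,A}(n)\}$ is a mean-one martingale under $\Pro_A$. Ville's inequality gives $\Pro_A(d_Z=B)\le e^{-\Lambda_{B,A}}$, so \eqref{cert} implies \eqref{weighted}. By Lemma~\ref{typical}(i), $T_Z\le t_B+l$ on $\Gamma_B(t_B+l)$. Hence
\[
\Exp_B[T_Z]\le t_B+1+\sum_{l\ge1}\Pro_B(T_Z>t_B+l)\le t_B+2 . \qedhere
\]
\end{proof}

\subsection{Classes with symmetries}\label{sym}

The tilted rule applies to every class, but it may require exponentially many statistics. We now give a rule that does not. Fix a symmetry group $\cG$, and let $O(B)\subset\cP$ be the orbit of $B$. Let $\mu\ge1$ be such that, for all $B\in\cP$ and $j\ge1$,
\begin{equation}\label{orbits}
\text{the sets $A\in\cP$ with $|A\sd B|\le j$ belong to at most $\mu^j$ orbits.}
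\end{equation}
Suppose, for instance, that all streams have the same pair of densities. We can take $\mu=1$ for the sets of a given size, for perfect matchings, and for the copies of any given graph in a complete graph. We can take $\mu=3$ for the sets, or the matchings, whose size lies between two bounds.

Let $G^k(n)$, $k\in[K]$, $n\ge1$, be independent of each other and of the data, with $G^k(n)-\log(4\mu)$ standard exponential. We say that $B$ is \emph{accepted at time $n$} if
\begin{equation}\label{rgap}
\lambda^{B,A}(n)\ \ge\ \log\frac{n(n+1)\,|O(B)|}{\gamma_{A,B}\,|O(A)|}+\sum_{k\in A\sd B}G^k(n)\qquad\text{for all }A\ne B .
\end{equation}
The \emph{randomized gap rule} $(T_G,d_G)$ stops as soon as some set is accepted, and declares such a set. With a single orbit, it waits until the most likely set leads every rival by Wald's threshold, plus $\log(n(n+1))$, plus a random amount for each stream in which the two differ. The size of the class does not enter.

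\begin{remark}
Suppose that there are $M$ orbits of known sizes, and that we can maximize any linear function $\sum_{k\in A}x_k$ over each orbit. An accepted set must be the most likely member of its orbit, so $M$ optimizations produce all candidates. For a candidate $B$, note that $1/\gamma_{A,B}$ is the maximum, over $k\in A\sd B$, of $1/\alpha$ if $k\in B$ and $1/\beta$ if $k\notin B$. Thus \eqref{rgap} is checked by one linear optimization for each orbit and each $k$, in which a large weight forces $k\in A\sd B$. Each time step requires at most $M+M^2K$ optimizations. For perfect matchings these are $K+1$ assignment problems, whereas the posterior probability of a matching involves a permanent.
\end{remark}

\begin{theorem}\label{gaperror}
The randomized gap rule belongs to $\Delta_{\alpha,\beta}(\cP)$.
\end{theorem}

\begin{proof}
Let $\mathrm{Acc}(B,n)$ be the event \eqref{rgap}, regardless of earlier stopping, and set
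\[
q_A=\sum_{n\ge1}\sum_{B\ne A}\Pro_A(\mathrm{Acc}(B,n))/\gamma_{A,B}.
\]
By \eqref{weighted} it suffices to show that $q_A\le1$. By symmetry, $q_A$ is constant on each orbit.

Fix orbits $O,O'$, a set $B\in O'$ and a time $n$. Let $\rho=\rho(O,O')$ be the larger of $1$ and the smallest value of $|A\sd A'|$ with $A\in O$ and $A'\in O'$. Put $x_A=e^{\lambda^{A,B}(n)}/\gamma_{A,B}$ and $g_k=G^k(n)-\log(2\mu)$. On $\mathrm{Acc}(B,n)$,
\[
\max_{A\in O\setminus\{B\}}x_A\exp\Bigl\{\sum_{k\in A\sd B}g_k\Bigr\}\ \le\ z:=\frac{|O|\,(2\mu)^{-\rho}}{n(n+1)\,|O'|}.
\]
By Lemma~\ref{perturb} and Markov's inequality, the conditional probability of this event given the data is at most $z/\sum_{A\in O\setminus\{B\}}x_A$. A change of measure therefore gives
\[
\sum_{A\in O\setminus\{B\}}\frac{\Pro_A(\mathrm{Acc}(B,n))}{\gamma_{A,B}}=\Exp_B\Bigl[\sum_{A\in O\setminus\{B\}}x_A;\ \mathrm{Acc}(B,n)\Bigr]\le z .
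\]
We sum over $B\in O'$, $n\ge1$ and $O'$. By \eqref{orbits}, at most $\mu^j$ orbits $O'$ have $\rho(O,O')=j$. Thus
\[
\sum_{A\in O}q_A\le|O|\sum_{j\ge1}\mu^j(2\mu)^{-j}=|O|. \qedhere
\]
\end{proof}

This proof uses neither \eqref{var} nor the i.i.d.\ structure. Termination of the rule follows from Theorem~\ref{gapopt} below.

\section{Asymptotic optimality}\label{theory}

We first show that the expected sample sizes of any test, slightly enlarged, form a certifiable profile. The optimality of both procedures then follows.

\subsection{A lower bound on the optimal performance}

For $B\in\cP$ define
\[
N_B=\min\Bigl\{n\ge1:\ \sum_{A\ne B}e^{-nD(A,B)}\le1\Bigr\}.
\]
By \eqref{basic}, $N_B\le2v\log(2K)+1$.

\begin{theorem}\label{lower}
For every $\eps\in(0,1)$ there are constants $C,\kappa>0$, depending only on $\eps$ and $v$, with the following property. Let $(T,d)\in\Delta_{\alpha,\beta}(\cP)$ have finite expected sample sizes, and put $m_B=\Exp_B[T]/(1-\alpha-\beta)$.
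\begin{enumerate}
\item[(i)] $\max_BN_B\le(1+\eps)\max_Bm_B+C$.
\item[(ii)] Every profile with $t_B\ge(1+\eps)\max\{m_B,N_B\}+C$ for all $B$ is certifiable.
\item[(iii)] The codes in (ii) can be chosen so that $\Lambda_{B,A}\ge\kappa\,t_B|A\sd B|$ for all $A\ne B$. If the profile is constant, they can also be chosen so that $h_{\sigma B}(\sigma R)=h_B(R)$ for all $\sigma$ in a given symmetry group.
\end{enumerate}
\end{theorem}

\begin{proof}
It suffices to prove the statements with $(1+\eps)^2$ in place of $1+\eps$. Throughout, ``large'' means larger than a constant that depends only on $\eps$ and $v$. Set $\eta=\eps/4$. For any $n\ge(1+\eps)m_B$, Markov's inequality and $\Pro_B(d\ne B)\le\alpha+\beta$ give
\begin{equation}\label{eta}
\Pro_B(T\le n,\ d=B)\ge(1-\alpha-\beta)\frac{\eps}{1+\eps}\ge\eta .
\end{equation}

\medskip\noindent\emph{Step 1: proof of (i).} Take a large $n\ge(1+\eps)\max_Am_A$. Under $\Pro_A$, the variable $\lambda^{A,B}(n)$ has mean $nD(A,B)$ and variance at most $vn|A\sd B|$. By \eqref{basic} and Chebyshev's inequality, it exceeds $(1+\eps)nD(A,B)$ with probability at most $4v^3/(\eps^2n)\le\eta/2$. Together with \eqref{eta} and a change of measure, this yields
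\[
\Pro_B(T\le n,\ d=A)\ge(\eta/2)\,e^{-(1+\eps)nD(A,B)} .
\]
These events are disjoint, so $\sum_{A\ne B}e^{-(1+\eps)nD(A,B)}\le2/\eta$. Since $D(A,B)\ge1/(2v)$, we obtain $N_B\le(1+\eps)n+2v\log(2/\eta)+1$, which proves (i).

\medskip\noindent\emph{Step 2: a linear program.} Put $n_B=\lfloor t_B/(1+\eps)\rfloor$. By the choice of $C$, we may assume that $n_B$ is large and that
\[
n_B\ge(1+\eps)m_B,\qquad n_B\ge N_B,\qquad(1+\eps)n_B\le t_B\le3n_B .
\]
Let $\kappa=\eps^2/(128v^5)$ and $\delta=\eps\kappa/2$. Let $\theta>0$ be the constant of Lemma~\ref{spread} for the parameters $\delta/2$ and $\eta/2$.

We claim that there are nonnegative numbers $w_B(R)$ and $u_A(B)$, with $\sum_{R\ne\emptyset}w_B(R)\le1$ for each $B$ and $\sum_{B\ne A}u_A(B)\le1$ for each $A$, such that
\begin{equation}\label{LP}
\sum_{\emptyset\ne R\subset S}w_B(R)\,e^{n_BI_B(s,R)-\theta n_Br}\;+\;\gamma_{A,B}\,u_A(B)\,e^{n_BJ_B(s)+\delta n_Br}\ \ge\ 1
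\end{equation}
for all $A\ne B$ and $s\in[0,1]^S$, where $S=A\sd B$ and $r=|S|$.

Suppose not. The admissible pairs $(w,u)$ form a compact convex set, so finitely many of the inequalities are already incompatible. Index them by $i$, with data $(A_i,B_i,s_i,S_i,r_i)$. By the minimax theorem there is a probability vector $(y_i)$ such that the $y$-average of their left-hand sides is less than $1$ for every $(w,u)$. Maximizing this average over $(w,u)$ gives
\begin{equation}\label{dual}
\sum_B\omega_B+\sum_A\nu_A<1,
\end{equation}
where
\begin{align*}
\omega_B&=\max_{R\ne\emptyset}\ \sum_{i:\,B_i=B,\ R\subset S_i}y_i\,e^{n_BI_B(s_i,R)-\theta n_Br_i},\\
\nu_A&=\max_{B\ne A}\ \sum_{i:\,A_i=A,\ B_i=B}y_i\,\gamma_{A,B}\,e^{n_BJ_B(s_i)+\delta n_Br_i}.
\end{align*}

We now use $\nu$ as a prior against the test. Let $\Omega_B=\{T\le n_B,\ d=B\}$ and
\[
W_B=\sum_{A\ne B}\frac{\nu_A}{\gamma_{A,B}}\,e^{\lambda^{A,B}(n_B)},\qquad z_B=\Exp_B[W_B;\Omega_B]=\sum_{A\ne B}\nu_A\frac{\Pro_A(\Omega_B)}{\gamma_{A,B}} .
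\]
The test satisfies \eqref{weighted} with $2$ on the right, so $\sum_Bz_B\le2\sum_A\nu_A$. Write $y(B)=\sum_{i:B_i=B}y_i$. Since $\sum_By(B)=1$, \eqref{dual} shows that some $B$ satisfies
\begin{equation}\label{goodB}
y(B)>\omega_B+z_B/2 .
\end{equation}
Fix this $B$ and put $n=n_B$. For some $r\ge1$, the indices with $B_i=B$ and $r_i=r$ have total weight at least $2^{-r}y(B)$. Let $(\pi_i)$ be $y$ restricted to these indices and normalized. Because $\omega_B<y(B)$,
\[
\sum_{i:\,R\subset S_i}\pi_i\,e^{nI_B(s_i,R)}\le2^re^{\theta nr}\qquad\text{for every }R .
\]
This is the hypothesis of Lemma~\ref{spread}. Also, by the definition of $\nu_A$,
\[
W_B\ \ge\ 2^{-r}y(B)\,e^{\delta nr}\sum_i\pi_i\exp\bigl\{nJ_B(s_i)+\lambda^{A_i,B}(n)\bigr\}.
\]
The lemma shows that $W_B\ge2^{-r}y(B)e^{\delta nr/2}$ with $\Pro_B$-probability at least $1-\eta/2$. By \eqref{eta}, $\Pro_B(\Omega_B)\ge\eta$. Hence, for large $n$,
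\[
z_B\ge(\eta/2)\,2^{-r}e^{\delta nr/2}\,y(B)\ge2y(B).
\]
This contradicts \eqref{goodB} and proves the claim.

If the profile is constant, the system \eqref{LP} is invariant under any symmetry group. It is also linear, so averaging over the group gives an invariant solution.

\medskip\noindent\emph{Step 3: construction of the codes.} Set $\tilde w_B(A\sd B)=e^{-n_BD(A,B)}$ for $A\in\cP\setminus\{B\}$, and $\tilde w_B(R)=0$ for all other $R$. These numbers sum to at most $1$ because $n_B\ge N_B$. Therefore
\[
h_B(R)=|R|\log(8t_B^2)-\log\frac{w_B(R)+\tilde w_B(R)}2
\]
is a $t_B$-code, and the codes are invariant if $w$ is. Fix $A\ne B$, write $n=n_B$ and $t=t_B$, and let $s$ satisfy the constraints in \eqref{Lambda}.

First, $nI_B(s,R)\le h_B(R)$ gives $w_B(R)e^{nI_B(s,R)}\le2(8t^2)^r$ for every $R\subset S$. The first term of \eqref{LP} is thus at most $2(16t^2)^re^{-\theta nr}$, which is at most $1/2$ for large $n$. Consequently
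\begin{equation}\label{ubound}
e^{-nJ_B(s)}\le2\,\gamma_{A,B}\,u_A(B)\,e^{\delta nr}.
\end{equation}

Second, the constraint for $R=S$ gives $(1+\eps)I_B(s,S)\le D(A,B)+r\log(16t^2)/n$. By \eqref{basic}, for large $n$,
\[
D(A,B)-I_B(s,S)\ \ge\ \frac{\eps r}{4v}-\frac{r\log(16t^2)}n\ \ge\ \frac{\eps r}{8v}.
\]
On the other hand, \eqref{IJ} gives $I(1)-I(s_k)\le v(1-s_k)$ and $J(s_k)\ge(1-s_k)^2/(2v)$. By the Cauchy--Schwarz inequality,
\[
D(A,B)-I_B(s,S)\le v\sqrt{2v\,r\,J_B(s)} .
\]
The last two displays imply $J_B(s)\ge\kappa r$, and so $\Lambda_{B,A}\ge\kappa tr$.

Finally, $tJ_B(s)\ge nJ_B(s)+\eps n\kappa r=nJ_B(s)+2\delta nr$. Combined with \eqref{ubound}, this gives for large $n$
\[
e^{-\Lambda_{B,A}}\le2\,\gamma_{A,B}\,u_A(B)\,e^{-\delta nr}\le\gamma_{A,B}\,u_A(B).
\]
Summing over $B$ proves \eqref{cert}, and with it (ii) and (iii).
\end{proof}

\subsection{Asymptotic optimality of the proposed schemes}

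\begin{theorem}\label{main}
Assume \eqref{var}. For every $\eps\in(0,1)$ there is a constant $C$, depending only on $\eps$ and $v$, such that the following hold for all $K$, all $\cP$ and all $\alpha+\beta\le1/2$.
\begin{enumerate}
\item[(i)] The minimax expected sample size satisfies
\[
\frac{1-\alpha-\beta}{1+\eps}\;t^*-C\le V\le t^*+2 .
\]
In particular, $V\sim t^*$, and the tilted rule with the constant profile $t^*$ is asymptotically minimax.
\item[(ii)] For every $(T,d)\in\Delta_{\alpha,\beta}(\cP)$ with finite expected sample sizes, there is a tilted rule in $\Delta_{\alpha,\beta}(\cP)$ such that
\[
\Exp_B[T_Z]\le(1+\eps)\max\Bigl\{\frac{\Exp_B[T]}{1-\alpha-\beta},\,N_B\Bigr\}+C\qquad\text{for all }B\in\cP .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The upper bound in (i) is Theorem~\ref{upper}. For the lower bound, apply Theorem~\ref{lower}, with $\eps/3$ in place of $\eps$, to a test with $\max_B\Exp_B[T]\le V+1$. Its first two parts give a certifiable constant profile with
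\begin{equation}\label{tV}
\max_BN_B\le t\le\frac{(1+\eps)V}{1-\alpha-\beta}+C,
\end{equation}
and $t^*\le t$. Statement (ii) follows from Theorems~\ref{lower}(ii) and \ref{upper}.
\end{proof}

\begin{remark}
Suppose that $K$ and $\cP$ are fixed. Then $N_B=O(1)$, and the code $h(R)=|R|\log(16Kt^2)$ gives $\Lambda_{B,A}\sim t_BD(B,A)$, which is the largest possible value to first order. Theorem~\ref{main}(ii) then shows that the optimal expected sample size under each $B$ is asymptotic to $\max_{A\ne B}|\log\gamma_{A,B}|/D(B,A)$. This agrees with \citep{SF,Xing}.
\end{remark}

\begin{remark}\label{detect}
The term $N_B$ cannot be removed from Theorem~\ref{lower}(ii). Take identical streams and fixed levels, and let $\cP$ consist of $\emptyset$ and all sets of size $\lfloor K^{0.9}\rfloor$. By Chebyshev's inequality, $\sum_k\lambda^k(1)$ separates $\emptyset$ from the other sets with error $O(K^{-0.8})$. Running the intersection rule of \citep{DB} when this preliminary test rejects $\emptyset$ gives a valid test with $\Exp_\emptyset[T]\to1$.

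However, no profile with $t_\emptyset I(1)\le0.1\log K$ is certifiable. A uniformly random nonempty $A\in\cP$ contains a given $R$ with probability at most $K^{-0.1|R|}$. By \eqref{kraft}, some $A$ therefore contains no $R$ with $h_\emptyset(R)<t_\emptyset I(1)|R|$, and then $\Lambda_{\emptyset,A}=0$. Theorem~\ref{lower}(i) shows that this phenomenon does not affect the minimax problem.
\end{remark}

We now turn to the randomized gap rule, whose definition involves neither the codes nor $t^*$.

\begin{theorem}\label{gapopt}
Assume \eqref{var} and \eqref{orbits}. For every $\eps\in(0,1)$ there is a constant $C$, depending only on $\eps$ and $v$, such that
\[
\max_{B\in\cP}\Exp_B[T_G]\le\frac{(1+\eps)V}{1-\alpha-\beta}+C(1+\log\mu).
\]
In particular, the randomized gap rule is asymptotically minimax whenever $\log\mu=o(V)$.
\end{theorem}

\begin{proof}
Take a constant profile $t$ as in \eqref{tV}, with $\cG$-invariant codes as in Theorem~\ref{lower}(iii). Fix $B$, and put $a_A=|O(B)|/(\gamma_{A,B}|O(A)|)$. For an orbit $O$, sum \eqref{cert} over $A\in O$ and keep only the terms whose other index lies in $O(B)$. By invariance, each member of $O(B)$ contributes the same amount, so
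\begin{equation}\label{double}
\sum_{A\in O\setminus\{B\}}a_A\,e^{-\Lambda_{B,A}}\le1 .
\end{equation}

Let $n=t+l$ with $l\ge1$, and write $\Gamma=\Gamma_B(n)$ and $p=1-1/n\ge1/2$. If $B$ is not accepted at time $n$, then $Y_A>1$ for some $A\ne B$, where
\[
Y_A=n(n+1)\,a_A\exp\Bigl\{\lambda^{A,B}(n)+\sum_{k\in A\sd B}G^k(n)\Bigr\}.
\]
Let $r=|A\sd B|$. We have $\Exp[e^{pG^k(n)}]\le4\mu n$. By Jensen's inequality, $\Exp_B[e^{p\lambda^{A,B}(n)};\Gamma]\le\Pro_A(\Gamma)^p$. By Lemma~\ref{typical}(i) and Markov's inequality under $\Pro_A$,
\[
\Pro_A(\Gamma)\le e^{-(n/t)\Lambda_{B,A}}\le e^{-\Lambda_{B,A}}\,e^{-\kappa lr}.
\]
Therefore
\[
\Pro_B(Y_A>1,\ \Gamma)\le\Exp_B[Y_A^p;\Gamma]\le\bigl(8\mu n^3e^{-\kappa l/2}\bigr)^r\bigl(a_Ae^{-\Lambda_{B,A}}\bigr)^p .
\]

Since $N_B\le n$, \eqref{basic} shows that at most $e^{nvr/2}$ sets $A\in\cP$ satisfy $|A\sd B|=r$. They belong to at most $\mu^r$ orbits. By \eqref{double} and H\"older's inequality, the sum of $(a_Ae^{-\Lambda_{B,A}})^p$ over these sets is at most $\mu^re^{vr/2}$. Hence
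\[
\Pro_B(T_G>n)\le\Pro_B(\Gamma^c)+\sum_{r\ge1}\bigl(8\mu^2n^3e^{v/2}e^{-\kappa l/2}\bigr)^r .
\]
There is a constant $C'$, depending only on $\eps$ and $v$, such that the last sum is at most $e^{-\kappa l/4}$ whenever $l\ge C'(1+\log(\mu t))$. Summing over $l$ and using Lemma~\ref{typical}(ii), we obtain
\[
\Exp_B[T_G]\le t+C'\bigl(1+\log(\mu t)\bigr)+3+4/\kappa .
\]
Finally, $C'\log t$ is at most $\eps t$ plus a constant. The result follows from \eqref{tV} after renaming $\eps$.
\end{proof}

\section{Two examples}\label{examples}

In symmetric problems the optimization over codes can be carried out. If the codes are invariant, then \eqref{kraft} gives
\begin{equation}\label{orbitbound}
h_B(R)\ge\log\bigl(8\times\text{size of the orbit of $R$ under the stabilizer of $B$}\bigr).
\end{equation}
This provides lower bounds through Theorem~\ref{lower}(iii). Upper bounds require only that we exhibit codes.

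Let all streams have the same densities $f_0,f_1$. Let $I_0(s)$ and $I_1(s)$ be the divergences from $f_0$ and $f_1$ of the density proportional to $f_0^{1-s}f_1^s$. Put $D_1=I_0(1)$, $D_0=I_1(0)$ and $c=|\log(\alpha\wedge\beta)|$.

For a continuous nonincreasing $\varphi\ge0$ with $\varphi(0)>0$, and for $x\ge0$ and $y>0$, let $\Phi(\varphi;x,y)$ be the unique $t>0$ with $t\varphi(x/t)=y$. This function is continuous and homogeneous of degree one in $(x,y)$. For $x\le y$ it is therefore of order $y$, and changing $x$ and $y$ by $o(y)$ changes it by a factor $1+o(1)$.

We also use the following consequence of the convexity of $\psi$. For $s\in(0,1)$ and $s'\in[0,1]$,
\[
(1-s)I(s')+sJ(s')\ge-\psi(s)=(1-s)I(s)+sJ(s).
\]
Thus a tilt that is common to several streams minimizes their total $J$ among all tilts with no larger total $I$.

\subsection{Perfect matchings}

Let $K=N^2$ with $N\ge2$, and let $\cP$ be the class of perfect matchings of the complete bipartite graph. Define
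\[
I_*(s)=I_0(s)+I_1(1-s),\qquad\varphi_M(x)=\min\{I_*(1-s):\ I_*(s)\le x\}.
\]

\begin{corollary}\label{matching}
As $\alpha,\beta\to0$, uniformly in $N$,
\[
V\sim\Phi\bigl(\varphi_M;\ \log N,\ \log N+c/2\bigr).
\]
The randomized gap rule attains this value by solving $K+1$ assignment problems per time step.
\end{corollary}

\begin{proof}
If $A$ and $B$ differ in $j$ edges of each, a common tilt $s$ has $I_B(s,A\sd B)=jI_*(s)$ and $J_B(s)=jI_*(1-s)$.

For the lower bound, take $t$ as in \eqref{tV} with invariant codes, and consider the $\binom N2$ sets $B$ that differ from a given $A$ by a transposition. By \eqref{orbitbound}, $h_B(R)\ge\log N$ if $R$ is a single edge of $B$, and $h_B(R)\ge2\log N$ for every other nonempty $R\subset A\sd B$. Any common tilt with $tI_*(s)\le\log N$ is then allowed in \eqref{Lambda}. Thus $\Lambda_{B,A}\le2t\varphi_M(\log N/t)$, and \eqref{cert} forces
\[
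t\varphi_M(\log N/t)\ge\log N+c/2-\log2 .
\]

For the upper bound, let $x=\log(128Nt^4)$. Set $h_B(A\sd B)=jx$ when $A$ differs from $B$ in $j$ edges, and $h_B=\infty$ on all other sets. There are at most $N^j$ such $A$ for each $j\ge2$, so \eqref{kraft} holds. By the optimality of a common tilt, $\Lambda_{B,A}\ge jt\varphi_M(x/t)$. Hence \eqref{cert} holds as soon as $t\varphi_M(x/t)\ge\log N+c/2+\log2$.

The two conditions agree to first order. The last assertion is Theorem~\ref{gapopt} with $\mu=1$.
\end{proof}

For a Gaussian mean shift with $D_0=D_1=D$, the formula reads
\[
V\sim\frac{\bigl(\sqrt{\log N}+\sqrt{\log N+c/2}\bigr)^2}{2D}.
\]
For general densities, it reduces to $c/(2D_0+2D_1)$ when $\log N=o(c)$, which is the fixed-$K$ answer. When $c=o(\log N)$, it reduces to $\log N/(-2\log\int\sqrt{f_0f_1})$. The latter is the R\'enyi threshold known from fixed-sample recovery of Hamiltonian cycles \citep{BDTWX}.

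\subsection{Cliques}

Fix $q\ge2$. Let the streams be the edges of the complete graph on $N\ge2q$ vertices, and let $\cP$ consist of the edge sets of its $q$-cliques. Define
\[
e_j=j(2q-j-1)/2,\qquad\varphi_C(x)=D_1+\min\{I_1(s):\ I_0(s)\le x\}.
\]

\begin{corollary}
As $\alpha,\beta\to0$, uniformly in $N$,
\[
V\sim\max_{1\le j\le q}\ \frac1{e_j}\,\Phi\bigl(\varphi_C;\ j\log N,\ j\log N+c\bigr).
\]
\end{corollary}

\begin{proof}
Constants in this proof may depend on $q$. If $A$ has $j$ vertices outside $B$, then $|A\setminus B|=|B\setminus A|=e_j$. Each clique has of the order of $N^j$ such neighbors.

For the lower bound, take $t$ as in \eqref{tV} with invariant codes. A set $R\subset A\sd B$ that meets $i$ vertices outside $B$ contains at most $i(q-j)+\binom i2\le ie_j/j$ edges of $A\setminus B$. By \eqref{orbitbound}, it has $h_B(R)\ge i\log N-O(1)$. We may therefore use, in \eqref{Lambda}, the tilt $0$ on $B\setminus A$ and a common tilt on $A\setminus B$ with $te_jI_0(s)\le x$, where $x=(j\log N-O(1))_+$. Then \eqref{cert} forces
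\[
te_j\,\varphi_C\bigl(x/(te_j)\bigr)\ge j\log N+c-O(1).
\]

For the upper bound, take $h_B(B\setminus A)=O(\log 2t)$ and $h_B(A\setminus B)=j\log N+O(\log 2t)$, and let $h_B=\infty$ on all other sets. This is a $t$-code if the implied constants are large enough. The tilts allowed on $B\setminus A$ tend to $0$ as $t\to\infty$, and a common tilt is optimal on $A\setminus B$. Hence
\[
\Lambda_{B,A}\ge(1-o(1))\,te_j\,\varphi_C\Bigl(\frac{j\log N+O(\log 2t)}{te_j}\Bigr).
\]
Condition \eqref{cert} holds once this exceeds $j\log N+c+O(1)$ for every $j$. The two conditions again agree to first order.
\end{proof}

Here the hardest alternative changes with the error level. When $\log N=o(c)$, the maximum is at $j=1$, and $V\sim c/((q-1)(D_0+D_1))$. When $c=o(\log N)$, it is at $j=q$, and $V\sim2\log N/((q-1)D_1)$. In the second regime the sample size is determined by the cliques farthest from the truth, which play no role in the fixed-$K$ theory.

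\section{Conclusions}\label{conclusions}

We have characterized the minimax expected sample size of sequential multiple testing under familywise error control, to first order, for any number of streams and any class of possible signal sets. The characterization is the first-moment condition \eqref{cert}, and the tilted rule attains it. When the class is sufficiently symmetric, the same performance is attained by a gap rule that needs only linear optimization.

The results have limits. The additive constant in \eqref{intro} depends on $v$. The theory is therefore sharp when the sample size diverges with the densities under control, and it does not cover signals that weaken as $K$ grows. For a class without symmetry, we do not claim that $t^*$ or the tilted rule can be computed efficiently. It would be interesting to know whether linear optimization suffices in that case as well. The attainable vectors of expected sample sizes are characterized only above the values $N_B$, and Remark~\ref{detect} shows that a different, detection-type problem appears below them. Finally, second-order terms, dependent streams and composite hypotheses remain to be studied at this level of generality.

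\appendix
\section{Two lemmas}

\subsection{A perturbation inequality}

\begin{lemma}\label{perturb}
Let $g_1,\dots,g_K$ be independent, with $g_k-\log2$ standard exponential. For any nonnegative numbers $(x_S)_{S\subset[K]}$, not all zero,
\[
\Exp\Bigl[\Bigl(\max_S\,x_S\,e^{\sum_{k\in S}g_k}\Bigr)^{-1}\Bigr]\le\Bigl(\sum_Sx_S\Bigr)^{-1}.
\]
\end{lemma}

\begin{proof}
Let $K=1$, and call the two numbers $a$ and $b$; we may assume that both are positive. The variable $e^{-g_1}$ is uniform on $(0,1/2)$. If $a\le2b$, the expectation is at most $1/(4b)\le1/(a+b)$. If $a>2b$, it equals $(a-b)/a^2\le1/(a+b)$.

In general, condition on $g_1,\dots,g_{K-1}$. The expectation of a minimum is at most the minimum of the expectations. By the case $K=1$, the conditional expectation is therefore at most
\[
\Bigl(\max_{S\subset[K-1]}(x_S+x_{S\cup\{K\}})\,e^{\sum_{k\in S}g_k}\Bigr)^{-1}.
\]
The claim follows by induction on $K$.
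\end{proof}

\subsection{A lemma on spread mixtures}

We use the following known result. Let $F$ be a square-integrable function, bounded above, of independent random variables. Let $F_i'$ be its value when the $i$-th variable is replaced by an independent copy, and let $\Exp'$ denote expectation over the copies. If $\sum_i\Exp'[(F-F'_i)_+^2]\le\tau$ almost surely, then
\begin{equation}\label{BLM}
\mathrm{Var}(F)\le\tau,\qquad\Pro(F>\Exp F+x)\le e^{-x^2/(4\tau)}\quad\text{for }x>0 .
\end{equation}
The first inequality is that of Efron and Stein, and the second is Corollary~3 of \citep{BLM}.

\begin{lemma}\label{spread}
For any $\delta,\eta>0$ there are $\theta>0$ and $n_0$, depending only on $\delta$, $\eta$ and $v$, with the following property. Let $B\subset[K]$, $n\ge n_0$ and $r\ge1$. Consider finitely many sets $S_i\subset[K]$ of size $r$, vectors $s_i\in[0,1]^{S_i}$ and probabilities $\pi_i$ summing to one, such that
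\begin{equation}\label{spreadcond}
\sum_{i:\,R\subset S_i}\pi_i\,e^{nI_B(s_i,R)}\le2^re^{\theta nr}\qquad\text{for every }R\subset[K].
\end{equation}
Then
\[
\Pro_B\Bigl(\sum_i\pi_i\exp\Bigl\{nJ_B(s_i)+\sum_{k\in S_i}\xi_B^k(n)\Bigr\}\ge e^{-\delta nr}\Bigr)\ge1-\eta .
\]
\end{lemma}

\begin{proof}
We drop the index $B$. Put
\[
L=16v^2/\delta,\qquad b=2L^2+4v^2,\qquad\theta=\min\{\delta/16,\ \delta^2/(256\,b)\}.
\]
In this proof, ``large'' refers to a bound that depends only on $\delta$, $\eta$ and $v$. Let $\zeta^k(n)\le\xi^k(n)$ be the random walk obtained by replacing each increment of $\xi^k$ by its minimum with $L$. It suffices to prove that $\Pro(F\ge-\delta nr)\ge1-\eta$, where
\[
F=\log\sum_i\pi_i\exp\Bigl\{nJ(s_i)+\sum_{k\in S_i}\zeta^k(n)\Bigr\}.
\]

\medskip\noindent\emph{A single stream.} For $s\in[0,1]$, let
\[
H^k(s)=\bigl\{\zeta^k(n)\ge n\bigl((\psi^k)'(s)-\delta/4\bigr)\bigr\},\qquad p^k(s)=\Pro(H^k(s)).
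\]
Under the law tilted by $s$, an increment of $\xi^k$ has second moment at most $v+v^2/4\le2v^2$. Truncation lowers its mean by at most $2v^2/L=\delta/8$, and does not increase its variance. By Chebyshev's inequality, for large $n$ the event
\[
H^k(s)\cap\bigl\{\xi^k(n)\le n\bigl((\psi^k)'(s)+\theta\bigr)\bigr\}
\]
has tilted probability at least $1/2$. On this event, the density of $\Pro$ with respect to the tilted law is at least $e^{-nI^k(s)-\theta n}$. Thus, for large $n$,
\begin{equation}\label{plower}
p^k(s)\ge e^{-nI^k(s)-2\theta n}.
\end{equation}

\medskip\noindent\emph{The second moment.} Define
\[
Y=\sum_i\pi_i\prod_{k\in S_i}\frac{\mathbf 1_{H^k(s_{ik})}}{p^k(s_{ik})},
\]
so that $\Exp Y=1$. In the $(i,j)$ term of $\Exp Y^2$, a stream $k\in S_i\cap S_j$ contributes a factor of at most $1/p^k(s_{jk})$, and every other stream contributes $1$. We use \eqref{plower}, group the indices $j$ by $R=S_i\cap S_j$, and apply \eqref{spreadcond}:
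\[
\Exp Y^2\le e^{2\theta nr}\sum_i\pi_i\sum_{R\subset S_i}\ \sum_{j:\,R\subset S_j}\pi_j\,e^{nI(s_j,R)}\le4^re^{3\theta nr}.
\]
By the Paley--Zygmund inequality, $\Pro(Y\ge1/2)\ge e^{-4\theta nr}$ for large $n$.

On $H^k(s)$, the identity $J+\psi'=I$ and \eqref{plower} give
\[
nJ^k(s)+\zeta^k(n)\ \ge\ nI^k(s)-\delta n/4\ \ge\ -\log p^k(s)-2\theta n-\delta n/4 .
\]
Hence $F\ge\log Y-3\delta nr/8$. For large $n$ it follows that
\begin{equation}\label{small}
\Pro(F\ge-\delta nr/2)\ge e^{-4\theta nr}.
\end{equation}

\medskip\noindent\emph{Concentration.} The variable $F$ is a convex function of the $nK$ independent truncated increments. Its partial derivative with respect to any increment of stream $k$ is a number $q_k\in[0,1]$, and $\sum_kq_k=r$. If one increment of stream $k$ is replaced by a copy $\zeta'$, convexity shows that $F$ decreases by at most $q_k(L-\zeta')$. Since $\Exp[(L-\zeta')^2]\le b$, the bounds \eqref{BLM} hold with $\tau=bnr$.

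Comparing the tail bound in \eqref{BLM} with \eqref{small}, we find
\[
\Exp F\ \ge\ -\delta nr/2-4\sqrt{b\theta}\;nr\ \ge\ -3\delta nr/4 .
\]
Chebyshev's inequality and the variance bound in \eqref{BLM} now give
\[
\Pro(F<-\delta nr)\le\frac{16\,b}{\delta^2nr},
\]
which is at most $\eta$ for large $n$.
\end{proof}

\end{document}
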